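# A Short Construction of Contact Coordinates for Partial Prolongations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassiliou proved that contact coordinates for a Goursat bundle of rank $P+1$ can be obtained from $P+1$ first integrals by differentiation alone. His proof rests on that of the generalised Goursat normal form. We give a direct proof, consisting of one bracket computation, a downward induction and a dimension count. The only outside result needed is the Frobenius theorem. All types are treated together, and the normal form follows as a corollary, with the exact set of points at which it holds.

*MSC:* 58A17, 58A30, 93B18, 93B27.

*Keywords:* Goursat bundle, partial prolongation, contact coordinates, Cauchy bundle, Brunovský normal form.

## 1. Introduction

The contact distributions on jet spaces of curves have been characterised geometrically, both when all dependent variables have the same order [10] and when the orders differ [11]. In the second case the models are called partial prolongations. The generalised Goursat normal form of [11] says that a distribution satisfying certain rank and integrability conditions, a *Goursat bundle*, is equivalent to a partial prolongation near a generic point.

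In [12, Theorems 4.2 and 4.3] Vassiliou showed how to find the equivalence efficiently. One computes a first integral for each dependent variable and one for the independent variable, and then differentiates. His proof takes a system of contact coordinates from the proof of the normal form and checks that the derivatives agree with it. The work therefore lies in [11], where the argument has three stages, beginning with an inductive construction of a semi-canonical form in adapted coordinates. The later accounts [2, 3, 7] refer to these two papers for the proofs. One could instead regard the independent variable as time and reduce to a feedback linearisation theorem [4, 5, 6], but the construction of the coordinates is then left to that theorem.

The aim of this paper is to prove the theorems of [12] without any of these results. We use one observation. If the functions $x,F$ cut out a corank one sub-bundle of a non-integrable distribution, then $x,F$ and the total derivatives of $F$ cut out its Cauchy bundle. Applying this down the derived flag, we reach a list of $\dim M$ functions that cuts out the zero bundle. These functions are therefore coordinates. Their independence is never checked along the way, and no adapted coordinates, quotient manifolds or structure equations appear.

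The ingredients have precedents. The observation, Lemma 4.1 below, is a vector field version of the classical fact that the Cartan system of the forms $df_i-g_i\,dx$ is spanned by $dx,df_i,dg_i$; see [1, Chapter II] for Cartan systems. The first paragraph of its proof is essentially in [10, Section 4]. Producing coordinates by repeated differentiation is standard in feedback linearisation [4, 5]. Goursat bundles, fundamental functions and the algorithm itself are Vassiliou's. Our contribution is to show that the lemma, used as an induction step, gives the whole proof.

Sections 2 and 3 contain the definitions and the ranks of the model. The theorem is proved in Section 4. Section 5 gives an example and an application.

## 2. Preliminaries

Everything is smooth. We use the same symbol for a bundle and its local sections, and braces denote the bundle spanned by the enclosed vector fields. For a finite list of functions $F$, we write $\ker dF$ for the pointwise common kernel of their differentials, which *need not be independent*. If $Z$ is a vector field, $ZF$ is the list of the functions $Zf$ with $f\in F$.

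*2.1. The derived flag.* For a sub-bundle $\mathcal V\subset TM$ put
$$\mathcal V^{(0)}=\mathcal V,\qquad \mathcal V^{(j+1)}=\mathcal V^{(j)}+[\mathcal V^{(j)},\mathcal V^{(j)}].$$
When these have constant rank, the least $k$ with $\mathcal V^{(k+1)}=\mathcal V^{(k)}$ is the *derived length*.

*2.2. Cauchy bundles.* A section $Y$ of a sub-bundle $D$ is a *Cauchy field* if $[Y,D]\subset D$. When the Cauchy fields span a sub-bundle, it is denoted by $\operatorname{Char}D$. It is integrable by the Jacobi identity. We call $\mathcal V$ *totally regular* if all the $\mathcal V^{(j)}$ and all their Cauchy systems have constant rank. In that case we write
$$K_j=\operatorname{Char}\mathcal V^{(j)}\quad(0\le j\le k),\qquad L_{j-1}=\mathcal V^{(j-1)}\cap K_j\quad(1\le j\le k-1).$$
In [12], $L_{j-1}$ is written $\operatorname{Char}\mathcal V^{(j)}_{j-1}$.

*2.3. The resolvent bundle.* Suppose that $D$ has corank $q\ge2$, that $D^{(1)}=TM$, and that $D/\operatorname{Char}D$ has rank $q+1$. The *degree* of $e\in D/\operatorname{Char}D$ is the rank of the linear map $[e,\cdot\,]\colon D\to TM/D$. If the vectors of less than generic degree form a sub-bundle of rank $q$, then $D$ is said to determine a *Weber structure*. The preimage of that sub-bundle in $D$ is the *resolvent bundle*, and it has corank one in $D$. The Weber structure is *integrable* if the resolvent bundle is.

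## 3. Partial prolongations and Goursat bundles

Fix a list $\tau=\langle\rho_1,\dots,\rho_k\rangle$ of non-negative integers with $\rho_k\ge1$, and put $P=\sum\rho_j$. Choose positive integers $k_1,\dots,k_P$, exactly $\rho_j$ of which equal $j$. On the space with coordinates $x$ and $z^a_s$ $(1\le a\le P,\ 0\le s\le k_a)$, write $\partial^a_s=\partial/\partial z^a_s$. The *partial prolongation of type* $\tau$ is
$$\mathcal C(\tau)=\{X,\ \partial^1_{k_1},\dots,\partial^P_{k_P}\},\qquad X=\partial_x+\sum_a\sum_{s<k_a}z^a_{s+1}\partial^a_s .$$
Functions $x,z^a_s$ on an open subset of $M$ are *contact coordinates* for $\mathcal V$ if they define a local diffeomorphism carrying $\mathcal V$ to $\mathcal C(\tau)$.

**Definition 3.1** ([11, 12]). A totally regular bundle $\mathcal V$ of derived length $k$, with $\mathcal V^{(k)}=TM$, is a *Goursat bundle of type* $\tau$ if:

1. the bundles $\mathcal V^{(j)}$ and $K_j$ have the same ranks as for $\mathcal C(\tau)$;
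2. $L_0,\dots,L_{k-2}$ are integrable sub-bundles with the same ranks as for $\mathcal C(\tau)$;
3. when $\rho_k\ge2$, the bundle $\mathcal V^{(k-1)}$ determines an integrable Weber structure.

The condition $\mathcal V^{(k)}=TM$, which is plainly necessary for equivalence to $\mathcal C(\tau)$, is tacit in [12] and explicit in [2, 7].

**Proposition 3.1.** *The distribution $\mathcal C(\tau)$ is a Goursat bundle of type $\tau$. Every Goursat bundle of type $\tau$ has the following properties.*

(a) *$\dim M=1+\sum_a(k_a+1)$ and $K_0=0$.*

(b) *For $1\le j\le k-1$, the bundle $L_{j-1}$ has corank $1$ in $\mathcal V^{(j-1)}$ and corank $\rho_j$ in $K_j$.*

(c) *$\mathcal V^{(k-1)}$ has corank $\rho_k$ in $TM$, and $K_{k-1}$ has corank $\rho_k+1$ in $\mathcal V^{(k-1)}$.*

*Proof.* Properties (a)–(c) concern only ranks, so we may take $\mathcal V=\mathcal C(\tau)$. Put $E_j=\{\partial^a_s: s\ge k_a-j\}$, so that $E_{-1}=0$. We have $[\partial^a_s,X]=\partial^a_{s-1}$ for $s\ge1$ and $[\partial^a_0,X]=0$. Hence $\mathcal V^{(j)}=\{X\}\oplus E_j$.

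Let $j<k$. Modulo $\mathcal V^{(j)}$, the only non-zero brackets of these generators are the $[\partial^a_{k_a-j},X]$ with $k_a>j$. There is at least one, and they are independent. So the generators not involved in them span $K_j$, and
$$K_j=E_{j-1}\oplus\{\partial^a_0:k_a=j\},\qquad L_{j-1}=E_{j-1}\quad(j\ge1).\tag{3.1}$$
This gives (a)–(c) and the integrability of $L_{j-1}$.

Finally, a non-zero vector $e^0X+\sum_{k_a=k}e^a\partial^a_1$ of $\mathcal V^{(k-1)}/K_{k-1}$ has degree $\rho_k$ if $e^0\ne0$ and degree $1$ otherwise. For $\rho_k\ge2$ we therefore have a Weber structure whose resolvent bundle is $E_{k-1}$, which is integrable. ∎

The same computation shows that $\rho_j=\Delta_j-\Delta_{j+1}$, where $\Delta_j=\operatorname{rank}\mathcal V^{(j)}-\operatorname{rank}\mathcal V^{(j-1)}$. Thus $\tau$ is the vector $\operatorname{deccel}(\mathcal V)$ of [12].

## 4. Efficient construction of contact coordinates

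Let $\mathcal V$ be a Goursat bundle of type $\tau$. We first extend the sequence $L_0,\dots,L_{k-2}$ by an integrable bundle $L_{k-1}$ of corank one in $\mathcal V^{(k-1)}$.

If $\rho_k\ge2$, let $L_{k-1}$ be the resolvent bundle of $\mathcal V^{(k-1)}$.

If $\rho_k=1$, choose any first integral $x$ of $K_{k-1}$, work on the open set where $dx|_{\mathcal V^{(k-1)}}\ne0$, and put
$$L_{k-1}=\mathcal V^{(k-1)}\cap\ker dx .$$
Every point lies in such a set for a suitable $x$, because $K_{k-1}\ne\mathcal V^{(k-1)}$. By (c), $K_{k-1}$ has corank one in $L_{k-1}$. Since also $[K_{k-1},L_{k-1}]\subset\mathcal V^{(k-1)}\cap\ker dx$, the bundle $L_{k-1}$ is integrable. (For $\mathcal V$ of rank two, this bundle is used in [9].)

**Definition 4.1.** Let $x,\varphi^1,\dots,\varphi^P$ be functions on an open set $U$, where $x$ is the function just chosen if $\rho_k=1$. Write $\Phi_j=(\varphi^a:k_a=j)$. These are *fundamental functions* if
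$$L_{k-1}=\ker d(x,\Phi_k),\qquad L_{j-1}=K_j\cap\ker d\Phi_j\quad(1\le j\le k-1).\tag{4.1}$$

By (c), the first condition says that $x,\Phi_k$ are a complete set of independent first integrals of $L_{k-1}$. By (b), the second says that $d\Phi_j$ is a basis of $L_{j-1}^\perp$ modulo $K_j^\perp$. By the Frobenius theorem, such functions exist near every point.

These are the fundamental functions of [12]. When $\rho_k=1$ that paper uses a bundle $\Pi^k$ in place of $L_{k-1}$, and we check in Remark 4.1 that the two coincide.

**Lemma 4.1.** *Let $D\subset TM$ be a sub-bundle such that $D^{(1)}$ is a sub-bundle of larger rank. Suppose that $D=L\oplus\{Z\}$, where the sub-bundle $L$ equals $\ker d(x,F)$ and $Zx=1$. Then*
$$\operatorname{Char}D=\ker d(x,F,ZF).$$

*Proof.* The bundle $L$ is integrable, being cut out by exact forms. If a Cauchy field lay outside $L$ at some point, then together with $L$ it would span $D$ nearby, and $D$ would be integrable there. So the Cauchy fields are exactly the sections of the kernel of the bundle map
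$$L\to D^{(1)}/D,\qquad W\mapsto[W,Z]\bmod D.$$
This map is onto because $[L,L]\subset L$. Its kernel is therefore a sub-bundle, namely $\operatorname{Char}D$.

For a section $W$ of $L$ and $f\in F$ we have
$$[W,Z]x=0,\qquad [W,Z]f=W(Zf).$$
By the first identity, $[W,Z]$ lies in $D$ at a point if and only if it lies in $L$ there. By the second, this happens if and only if $W(Zf)=0$ at that point for all $f\in F$. ∎

**Theorem 4.2.** *Let $\mathcal V$ be a Goursat bundle of type $\tau$, and let $x,\varphi^1,\dots,\varphi^P$ be any fundamental functions on $U$. The set $\widehat U\subset U$ on which $dx|_{\mathcal V}\ne0$ is open and dense, and $\mathcal V$ has a section $Y$ with $Yx\ne0$ throughout $\widehat U$. For every section $Y$ of $\mathcal V$, the functions*
$$x,\qquad z^a_0=\varphi^a,\qquad z^a_{s+1}=\frac{Yz^a_s}{Yx}\qquad(1\le a\le P,\ 0\le s<k_a)\tag{4.2}$$
*are contact coordinates wherever $Yx\neq0$, identifying $\mathcal V$ with $\mathcal C(\tau)$.*

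*Proof.* If $\mathcal V$ annihilated $x$ on a non-empty open set, so would $\mathcal V^{(k)}=TM$, contradicting $dx\ne0$. Hence the open set $\widehat U$ is dense. The section $Y$ dual to $dx|_{\mathcal V}$ under a fibre metric on $\mathcal V$ satisfies $Yx>0$ on $\widehat U$.

Now take any section $Y$, work where $Yx\ne0$, and put $Z=Y/Yx$. For $-1\le j\le k-1$ let
$$F_j=(z^a_s:\ 0\le s<k_a-j).$$
Then $F_{k-1}=\Phi_k$, and $F_{j-1}$ consists of the members of $F_j$, $ZF_j$ and $\Phi_j$, where $\Phi_0$ is empty. Put $L_{-1}=0$. Since $K_0=0$, the second equation of (4.1) holds for $j=0$ as well. We claim that
$$L_j=\ker d(x,F_j)\qquad(-1\le j\le k-1).\tag{4.3}$$

For $j=k-1$ this is (4.1). Suppose it holds for some $j\ge0$. The bundle $L_j$ has corank one in $\mathcal V^{(j)}$ and annihilates $x$, while $Z\in\mathcal V\subset\mathcal V^{(j)}$ and $Zx=1$. Thus
$$\mathcal V^{(j)}=L_j\oplus\{Z\}.\tag{4.4}$$
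Lemma 4.1 gives $K_j=\ker d(x,F_j,ZF_j)$, and so
$$L_{j-1}=K_j\cap\ker d\Phi_j=\ker d(x,F_{j-1}).$$
This proves (4.3).

For $j=-1$, equation (4.3) says that the differentials of the functions (4.2) span $T^*M$ at every point. By (a) there are $\dim M$ of these functions, so they are local coordinates. For $j=0$ it then says that $L_0=\{\partial^1_{k_1},\dots,\partial^P_{k_P}\}$. Finally, $Zx=1$ and $Zz^a_s=z^a_{s+1}$ for $s<k_a$, so $Z\equiv X \bmod L_0$. Hence $\mathcal V=L_0\oplus\{Z\}=\mathcal C(\tau)$. ∎

**Remark 4.1.** For $\rho_k\ge2$ this contains Theorem 4.2 of [12]. Theorem 4.3 of [12] treats $\rho_k=1$. There one fixes a first integral $x$ of $K_{k-1}$ and a section $Z$ of $\mathcal V$ with $Zx=1$. The fundamental function of order $k$ is then any first integral, independent of $x$, of the bundle $\Pi^k$ given by
$$\Pi^1=L_0,\qquad \Pi^{j+1}=\Pi^j+[\Pi^j,Z].$$
(The recursion printed in [12, (4.13)] starts at index $0$. The indexing here is the one that gives the corank two bundle described there and computed in its Example 5.2.)

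To identify $\Pi^k$, complete $x$ locally to fundamental functions in the sense of Definition 4.1. By (4.4) and the integrability of $L_j$,
$$\mathcal V^{(j+1)}=\{Z\}+L_j+[L_j,Z].$$
The last two summands annihilate $x$. Intersecting with $\ker dx$ gives $L_{j+1}=L_j+[L_j,Z]$ for $0\le j\le k-2$. Therefore $\Pi^k=L_{k-1}$. In particular $\Pi^k$ is integrable of corank two, and our theorem contains Theorem 4.3 of [12] as well.

The normal form of [11] now follows; its converse part is in Proposition 3.1. Let $S$ denote the resolvent bundle if $\rho_k\ge2$, and $K_{k-1}$ if $\rho_k=1$.

**Corollary 4.3** (Generalised Goursat normal form). *A Goursat bundle $\mathcal V$ of type $\tau$ is equivalent to $\mathcal C(\tau)$ near a point $p$ if and only if $\mathcal V_p\not\subset S_p$. Such points form an open dense set. Every system of contact coordinates has the form (4.2).*

*Proof.* If $\mathcal V_p\not\subset S_p$, the integrable bundle $S$ has a first integral $x$ with $dx|_{\mathcal V_p}\ne0$. Complete it to fundamental functions near $p$ and apply Theorem 4.2.

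Conversely, $S$ is preserved by equivalences, and in the model $X\notin E_{k-1}\supset S$. In the model, $x,z^1_0,\dots,z^P_0$ are fundamental functions by the proof of Proposition 3.1, and $z^a_{s+1}=Xz^a_s$. This proves the last assertion.

The condition $\mathcal V_p\not\subset S_p$ is open. If it failed on a non-empty open set, the integrability of $S$ would give $TM=\mathcal V^{(k)}\subset S$ there, which is false. ∎

For total prolongations, regularity conditions of this kind appear in [8]; see also [10].

The two algorithms of [12] can thus be stated as one. Steps 1 and 2 require $P+1$ first integrals in all, which is the count obtained in [12].

**Algorithm Contact.**

*Input:* a Goursat bundle $\mathcal V$ of type $\tau$.

1. Choose a first integral $x$ of $S$ with $dx|_{\mathcal V}\neq0$, and a section $Z$ of $\mathcal V$ with $Zx=1$.
2. Find $\rho_k$ further independent first integrals $\Phi_k$ of $L_{k-1}=\mathcal V^{(k-1)}\cap\ker dx$. For each $j<k$, find $\rho_j$ first integrals $\Phi_j$ of $L_{j-1}$ whose differentials are independent on $K_j$.
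3. Differentiate each member of $\Phi_j$ along $Z$ up to order $j$.

*Output:* the contact coordinates $x$ and $Z^s\varphi^a$, $0\le s\le k_a$.

## 5. Examples and Applications

*Example 5.1.* We follow the induction for the kinematic car of [12, Example 5.2], with unit wheelbase. Here $\mathcal V=\{T,\partial_u,\partial_v\}$, where
$$T=\partial_t+u(\cos\theta\,\partial_x+\sin\theta\,\partial_y+\tan\phi\,\partial_\theta)+v\,\partial_\phi,\qquad|\phi|<\pi/2 .$$
On the set $(u,v)\ne(0,0)$ this is a Goursat bundle of type $\langle1,0,1\rangle$, with
$$L_0=\{\partial_u,\partial_v\},\qquad K_1=L_0\oplus\{\partial_t\},\qquad L_1=K_2=K_1\oplus\{\partial_\phi\}.$$
By Corollary 4.3, the normal form holds exactly where $u\ne0$.

Where $u\cos\theta\ne0$, take the independent variable $x$, the section $Z=T/(u\cos\theta)$, and $\Phi_3=(y)$, $\Phi_1=(t)$. Each bundle in the table is cut out by the functions in its own row and the rows above.

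| Bundle | New functions |
|---|---|
| $L_2$ | $x,\ y$ |
| $K_2=L_1$ | $Zy=\tan\theta$ |
| $K_1$ | $Z^2y=\tan\phi\,\sec^3\theta$ |
| $L_0$ | $t$ |
| $K_0=0$ | $Zt=u^{-1}\sec\theta,\quad Z^3y=vu^{-1}\sec^2\phi\,\sec^4\theta+3\tan^2\phi\,\sin\theta\,\sec^5\theta$ |

These seven functions are the contact coordinates.

Our application is the feedback linearisation criterion of [3, 7], whose necessity goes back to [12, Theorem 5.1]. A control system $\dot{\mathbf x}=f(t,\mathbf x,\mathbf u)$ defines the bundle $\mathcal V=\{\partial_t+f\,\partial_{\mathbf x},\ \partial_{\mathbf u}\}$. As in [3, 7], a *static feedback transformation* is a local diffeomorphism of the form
$$(t,\mathbf x,\mathbf u)\mapsto\big(t,\ \alpha(t,\mathbf x),\ \beta(t,\mathbf x,\mathbf u)\big).$$

**Corollary 5.1.** *Suppose that the bundle $\mathcal V$ of a control system is a Goursat bundle of type $\tau$. It is static feedback equivalent to the Brunovský form $\mathcal C(\tau)$ near every point if and only if $t$ is a first integral of $S$.*

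*Proof.* The condition is necessary because the independent variable of the model is a first integral of $S$. If it holds, apply Theorem 4.2 with $x=t$ and $Y=\partial_t+f\,\partial_{\mathbf x}$. Then $L_0=\mathcal V\cap\ker dt=\{\partial_{\mathbf u}\}$. By (4.3), the new states $z^a_s$, $s<k_a$, are locally independent of $\mathbf u$. ∎
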